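# Coherent backscattering of Dirac quasi-particles in correlated disorder: the Berry-phase line shape at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the interference pattern that forms around the backscattering momentum when a Dirac plane wave evolves in a weak correlated random potential. The solution holds at leading order in the disorder strength, for any mass, correlation length and number of collisions. We prove that the reflection asymmetry found numerically by Lee, Grémaud and Miniatura has the same sign at backscattering at all times and at every scattering order. At late times the peak or dip is displaced by an amount proportional to $1/t$, whose coefficient we obtain exactly. At a critical mass, given in closed form, the peak or dip is replaced by concentric fringes. For smooth disorder, the contrast at backscattering is an explicit infinite product, which reduces to the cosine of the Berry phase at early times and later decays. Finally, we explain why trigonal warping leaves the dip near the reversed initial momentum, away from the energy shell.

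---

*Introduction.*— The Berry phase of a Bloch band [1] becomes observable whenever two routes through momentum space interfere. Disorder supplies such routes in the form of scattering sequences traversed in opposite orders. Their interference produces coherent backscattering (CBS) [2], and the $\pi$ phase of a massless Dirac cone turns the CBS peak into a dip [3,4]. Cold atoms are well suited to this physics, since Dirac points with an adjustable gap can be engineered [5] and CBS can be followed in time in the momentum distribution [6].

Lee, Grémaud and Miniatura [7] found in simulations that a Dirac mass makes the CBS pattern asymmetric. They traced the effect to a competition between dynamical and geometric phases, and estimated the fringe position from one dominant path, to within a factor of two. They expected the contrast at backscattering to approach the cosine of the Berry phase at long times. They also observed that trigonal warping does not move the dip onto the energy shell, and left the explanation open.

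Several related problems have been solved for white-noise disorder. The Cooperon modes of a massive cone are gapped, and the two slowest exchange roles as the mass grows [8,9]. Gornyi, Kachorovskii and Ostrovsky solved the stationary Cooperon kinetic equation of such a cone to obtain its magnetoresistance [10]. Kakoi, Miniatura and Slevin recently described time-resolved CBS beyond the diffusion approximation in uniform SU(2) gauge fields, using a rational approximation to the propagators [11]. Their system is time-reversal symmetric, with two spin branches at the energy of the wave. None of these works gives the time-dependent line shape of a massive cone.

In this work we obtain that line shape for an arbitrary correlation length. The expansion in angular harmonics follows Refs. [8,10,12]. What is new is the resulting set of exact statements about the asymmetry, the critical fringes and the warped cone.

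*Model.*— We set $\hbar=1$ and use the single-valley Hamiltonian of Ref. [7],

$$H=-c(q_x\sigma_x+q_y\sigma_y)+mc^2\sigma_z+V(\mathbf r),\qquad m\ge0 .$$

The potential is Gaussian, with zero mean and power spectrum $P(\mathbf k)=2\pi\zeta^2W^2e^{-\zeta^2k^2/2}$. The clean bands are $\pm\varepsilon_{\mathbf q}$, with $\varepsilon_{\mathbf q}=(c^2q^2+m^2c^4)^{1/2}$. The initial state is a lower-band plane wave with momentum $\mathbf q_0=-q_0\hat{\mathbf e}_x$, energy $E_0$ and speed $v=c^2q_0/|E_0|$.

Let $\hat{\mathbf n}=(\cos\varphi,\sin\varphi)$ be the direction of $\mathbf q$. On the energy shell the spinor is $u_\varphi=(\sqrt p\,e^{-i\varphi},\sqrt{1-p})$, and

$$f(\chi)\equiv\langle u_{\varphi+\chi}|u_\varphi\rangle=1-p+pe^{i\chi},\qquad p=\frac12\Big(1-\frac{mc^2}{|E_0|}\Big).\tag{1}$$

The Berry phase of the shell is $\Phi=2\pi p$.

With $\kappa=q_0^2\zeta^2$, the scalar rate of scattering through an angle $\chi$ is $w(\chi)=(q_0/v)P(2q_0\sin\frac\chi2)$. Its Fourier coefficients are

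$$w_n=\frac{2\pi q_0\zeta^2W^2}{v}\,e^{-\kappa}I_n(\kappa),$$

where $I_n$ is a modified Bessel function. The Fourier coefficients of $wf^2$ and of $w|f|^2$ are, respectively,

$$\begin{aligned}b_n&=(1-p)^2w_n+2p(1-p)w_{n-1}+p^2w_{n-2},\\ b^L_n&=[1-2p(1-p)]w_n+p(1-p)(w_{n-1}+w_{n+1}).\end{aligned}\tag{2}$$

The scattering and transport times are given by $1/\tau_s=b_0^L$ and $1/\tau_B=b_0^L-b_1^L$.

*Parameter regime.*— Let $\mathbf Q=\mathbf q+\mathbf q_0$ be the offset from backscattering. We take $W\to0$ with $t/\tau_s$ and $Qv\tau_s$ fixed. As in Refs. [2,7,11], the multiply scattered density is the sum of the ladder series $n_L$ and the maximally crossed series $n_C$. We study the contrast $\mathcal C=n_C/n_L$.

This standard selection of diagrams is our starting point, and we do not bound the discarded ones. Spohn discussed the corresponding limit for scalar waves [13], and Wu has recently given a proof for a three-dimensional Maxwell problem [14]. The limits of late time and of smooth disorder ($\kappa\to\infty$) are taken after $W\to0$. The simulations of Ref. [7] have $|E_0|\tau_s\approx2$–$3$, so we compare with them only qualitatively.

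*Main results.*— The full line shape is Eq. (3). It has the following consequences.

1. For every $m>0$, $\zeta>0$ and $t>0$, the density increases with $Q_y$ at backscattering, Eq. (6).
2. At late times there is a decaying dip for $0<m<m^*$ and a decaying peak for $m>m^*$. The critical mass is Eq. (8), and the position of the extremum is Eq. (10).
3. At $m=m^*$ the interference propagates ballistically at speed $v/2$ and forms concentric fringes, Eq. (12).
4. For smooth disorder, the contrast $\cos\Phi$ and the fringe law of Ref. [7] are exact at early times, Eqs. (14) and (15). Both fail at late times for a generic mass.
5. For smooth disorder and weak trigonal warping, the dip moves less than a quarter of the way to the energy shell, at any time, Eq. (17).

*Theory.*— Summing the crossed series (Appendix A) gives

$$n_C(\mathbf Q,t)=\frac v{q_0}\int_0^t dT\,g(T)\,\big\langle B\,e^{-(t-T)M}B\big\rangle_{\rm bs},\tag{3}$$

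with

$$M=\tau_s^{-1}-B-iv\,\mathbf Q\cdot\hat{\mathbf n},\qquad g(T)=e^{-T/\tau_s}\,\frac{4\sin^2(\delta T/2)}{\delta^2},\qquad\delta=vQ_x .$$

The operators act on functions of $\varphi$, with measure $d\varphi/2\pi$. The operator $B$ is convolution with $wf^2$. The symbol $\langle O\rangle_{\rm bs}$ denotes the kernel of $O$ from $\varphi=\pi$ to $\varphi=0$. In the basis $e^{in\varphi}$ it equals $\sum_{n,n'}(-1)^{n'}O_{nn'}$.

In this basis $B={\rm diag}(b_n)$ and $M$ is tridiagonal. If $\beta$ is the polar angle of $\mathbf Q$,

$$M_{nn}=\gamma_n\equiv\tau_s^{-1}-b_n,\qquad M_{n\pm1,n}=-\tfrac i2vQ\,e^{\mp i\beta}.\tag{4}$$

The background $n_L$ follows from Eq. (3) by replacing $b_n$ with $b_n^L$ and omitting $\mathbf Q\cdot\hat{\mathbf n}$. Like single scattering, it does not depend on $Q_y$ on the scale considered.

The identity $|A|^2-{\rm Re}A^2=2({\rm Im}A)^2$ gives

$$\gamma_n=2\int\frac{d\chi}{2\pi}\,w(\chi)\,\big[{\rm Im}\big(f(\chi)e^{-in\chi/2}\big)\big]^2\ge0 .\tag{5}$$

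In particular, $\gamma_0=p^2(w_0-w_2)$ and $\gamma_1=(1-2p)^2(w_0-w_1)$.

*Massive particles: direction of the asymmetry.*— Paths that wind several times around the shell, or jump across it, carry geometric phases of either sign. A single-path argument therefore cannot fix the sign of the asymmetry at all times. The sum over paths nevertheless has a definite sign. For $0<p<1/2$, $\kappa>0$ and $t>0$, the contribution of paths with $N$ collisions obeys

$$\frac{\partial n_C^{(N)}}{\partial Q_y}\Big|_{\mathbf Q=0}>0\qquad\text{for every }N\ge2 .\tag{6}$$

To show this, let $K_l(\chi)=\sum_nb_n^le^{in\chi}$ be the kernel of $B^l$. It satisfies $K_l(-\chi)=K_l(\chi)^*$. At first order in $Q_y$, the $N$-collision part of $Be^{-t'M}B$ is

$$e^{-t'/\tau_s}\frac{t'^{\,N-1}}{(N-1)!}\sum_{l=1}^{N-1}B^l\,(ivQ_y\sin\varphi)\,B^{N-l}.$$

Combining the intermediate angles $\varphi$ and $-\varphi$, we find

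$$\big\langle B^l\,i\sin\varphi\,B^{N-l}\big\rangle_{\rm bs}=\int_0^\pi\frac{d\varphi}{\pi}\,\sin\varphi\;{\rm Im}\big[K_l(\varphi)K_{N-l}(\pi-\varphi)\big].$$

Appendix B proves that, for every $l\ge1$ and $0<\chi<\pi$, the kernel $K_l(\chi)$ is nonzero and

$$0<\arg K_l(\chi)<\chi .\tag{7}$$

The product in the integrand thus has its argument in $(0,\pi)$. All the time weights are positive, and Eq. (6) follows.

The sign agrees with Ref. [7], where the peak lies at positive angles and the dip at negative angles. In the upper band $f\to f^*$ and $v\to-v$. This conjugates the real quantity $n_C$, so the pattern is the same.

*Massive particles: late-time peak and dip.*— The smallest rate is either $\gamma_0$ or $\gamma_1$ (Appendix C). The two cross at

$$\frac{m^*c^2}{|E_0|}=\left[1+2\sqrt{\frac{I_0(\kappa)-I_1(\kappa)}{I_0(\kappa)-I_2(\kappa)}}\,\right]^{-1}.\tag{8}$$

This connects the white-noise value $1/3$ [8] to the value $1/2$ proposed in Ref. [7], which is reached only as $\kappa\to\infty$. For $q_0\zeta=2$ it gives $0.47$.

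Set $j=0$ for $m>m^*$ and $j=1$ for $m<m^*$, and define $a_\pm=1/(b_j-b_{j\pm1})>0$. In a fixed disk around $\mathbf Q=0$, up to relative corrections exponentially small in $t$,

$$\mathcal C=\frac{(-1)^j}{b_j\tau_s}\,\big[1+\xi Q_y+O(Q^2)\big]\,e^{-[\gamma_j+DQ^2+O(Q^4)]t},\tag{9}$$

where

$$\xi=v(a_+-a_-),\qquad D=\tfrac14v^2(a_++a_-).$$

An analogous difference of neighboring lifetimes controls the field-odd magnetoresistance of a single cone [10]. For $m=0$ one has $\gamma_1=\xi=0$ and $D=v^2\tau_B/2$, which is the usual permanent, symmetric dip. For any $m>0$ the contrast decays.

The extremum of Eq. (9) lies at

$$Q_y^{\rm ext}=\frac2{vt}\,\frac{b_{j+1}-b_{j-1}}{2b_j-b_{j+1}-b_{j-1}}+O(t^{-2}).\tag{10}$$

The coefficient of $1/t$ does not depend on the disorder strength.

As an example, take $q_0\zeta=2$ and $mc^2=0.75|E_0|$, one of the cases in Ref. [7]. Equation (10) gives $vtQ_y^{\rm ext}\simeq0.85$, whereas the analytical estimate of Ref. [7] gives $1.23$. The lifetime is $1/\gamma_0\simeq18\,\tau_B$, so the decay is easily missed over a few transport times.

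For $m<m^*$, Eq. (9) is negative throughout a fixed disk. In this case only the dip converges to $-\mathbf q_0$, and the neighboring bright fringe never reaches it.

*Critical mass: concentric fringes.*— Near $m^*$ two modes decay equally slowly, and Eq. (4) couples them at first order in $Q$. Define

$$\bar\gamma=\tfrac12(\gamma_0+\gamma_1),\qquad\Delta=\tfrac12(\gamma_1-\gamma_0),\qquad\Omega=\sqrt{v^2Q^2/4-\Delta^2}.$$

For $t\to\infty$ with $\Delta=O(t^{-1})$ and $Q=O(t^{-1/2})$, Appendix C gives

$$\mathcal C=\frac{e^{-\bar\gamma t}}{b_0\tau_s}\Big[(2\Delta+vQ_y)\frac{\sin\Omega t}{\Omega}\,e^{-D^*Q^2t}+O(t^{-1/2})\Big],\tag{11}$$

where $D^*=\frac18v^2[(b_0-b_{-1})^{-1}+(b_1-b_2)^{-1}]$ is evaluated at $m^*$.

The circle $vQ=2|\Delta|$ is a ring of exceptional points, where the two slow eigenvectors of $M$ coalesce. The contrast relaxes inside this ring and oscillates outside it. At $m=m^*$ the ring shrinks to a point, and

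$$\mathcal C\simeq\frac{2e^{-\bar\gamma t}}{b_0\tau_s}\,\sin\beta\,\sin\!\Big(\frac{vQt}2\Big)\,e^{-D^*Q^2t}.\tag{12}$$

The dip therefore does not turn into a peak by passing through a flat profile. It passes through a set of rings that are odd under reflection. Their radial period $4\pi/(vt)$ is independent of both $W$ and $\zeta$, and the number of rings under the Gaussian envelope grows as $\sqrt t$.

*Smooth disorder: contrast at backscattering.*— For $\kappa\to\infty$ at fixed $\tau=t/\tau_B$ and $Qv\tau_B$, Eq. (5) becomes

$$\gamma_n\tau_B=(n-\Phi/\pi)^2.\tag{13}$$

This describes diffusion on a ring threaded by a flux $2\Phi$. Summing over all windings (Appendix D) gives

$$\mathcal C(0,t)=\cos\Phi\,\prod_{n=1}^\infty\left[1-\frac{\sin^2\Phi}{\cosh^2(n\pi^2\tau_B/t)}\right].\tag{14}$$

The value $\cos\Phi$ is thus an early-time plateau. It is accurate to better than one percent for $\tau_s\ll t\le3\tau_B$. The magnitude of the contrast then decreases monotonically to zero, unless $\sin\Phi=0$.

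For $\tau\ll1$, the whole line shape is

$$\mathcal C=\cos\!\Big(\frac{2vtQ_y}\pi-\Phi\Big)\exp\!\Big\{-\frac{v^2t^3}{2\pi^2\tau_B}\Big[Q_x^2+\Big(1-\frac8{\pi^2}\Big)Q_y^2\Big]\Big\},\tag{15}$$

with an error of at most $vQt\,\tau/6+O(e^{-2\pi^2/\tau})$.

Equations (15) and (10) give the position of the peak ($j=0$) or dip ($j=1$) in the two limits:

$$vt\,Q_y^{\rm ext}\to\begin{cases}\dfrac\pi2\,(\Phi-j\pi),&t\ll\tau_B,\\[2mm]\dfrac4\pi\,(\Phi-j\pi),&t\to\infty.\end{cases}\tag{16}$$

For $j=0$, the first line is the fringe law of Ref. [7]. The late-time displacement is smaller by the factor $8/\pi^2$. In both limits the displacement measures the Berry phase without any knowledge of the disorder.

*Massless particles: trigonal warping.*— On the honeycomb lattice, $\varepsilon_{\mathbf q}$ acquires a term $\eta\cos3\varphi$. Here $|\eta|=|E_0|q_0a/4$, and $a$ is the nearest-neighbor distance. We set $m=0$ and keep $\eta\tau_s$ fixed as $W\to0$, so that warping affects only the phases. Equation (3) then holds with

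$$M\to M-2i\eta\cos3\varphi,\qquad\delta=vQ_x+2\eta .$$

The energy shell crosses the backward axis at $Q_x^{\rm sh}=-2\eta/v$.

The factor $g$ is centered on this crossing, but it describes only the first and last flights and does not sharpen at late times. The factor that sharpens is $e^{-\lambda(\mathbf Q)t}$, where $\lambda$ is the slowest eigenvalue of $M$.

A rotation by $2\pi/3$ leaves $B$ and $\cos3\varphi$ unchanged and rotates $\mathbf Q$. Hence $\lambda$ has no term linear in $\mathbf Q$:

$$\lambda(\mathbf Q)=\lambda_0+D_\eta Q^2+O(Q^3).$$

For $|\eta|$ below a nonzero threshold, continuity from $\eta=0$ keeps $\lambda$ simple, $D_\eta$ positive and the amplitude of this mode nonzero. The eigenvalue is real, because complex conjugation combined with a rotation by $\pi$ is a symmetry of $e^{-i\varphi}Me^{i\varphi}$.

The argument of Appendix C then gives $\mathcal C\simeq A(\mathbf Q)e^{-\lambda t}$, with $A$ independent of time. The extremum lies at $\mathbf Q\simeq\nabla\ln|A|/(2D_\eta t)$, which tends to zero. The dip is therefore pinned at $-\mathbf q_0$ by the threefold symmetry. It decays at the rate $\lambda_0=2\eta^2/\gamma_4+O(\eta^4)$, the analog of the known warping dephasing rate [15].

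For smooth disorder the displacement can be controlled at all times. Appendix E shows that the minimum of $\mathcal C$ lies at

$$Q_x^{\rm dip}=r(t)\,Q_x^{\rm sh}+O(\eta^3),\qquad0<r(t)<\frac14,\qquad r(t)\underset{t\to\infty}{\simeq}\frac{\tau_B}{8t}.\tag{17}$$

The dip thus forms close to $-\mathbf q_0$ from the start, as observed in Ref. [7].

*Conclusion.*— At weak disorder, the CBS pattern of a Dirac cone is governed by one tridiagonal matrix. Its solution fixes the sign of the asymmetry at all times, corrects the late-time contrast and fringe position, and accounts for the location of the dip under trigonal warping. Two predictions lend themselves to time-of-flight measurements: the displacement (16), which reads out the Berry phase, and the rings (12), which identify the critical mass.

## Appendix A: Summation of the crossed series

Consider a path $\mathbf q_0\to\mathbf q_1\to\dots\to\mathbf q_N=\mathbf q$ in the lower band. Up to a constant phase, its amplitude is

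$$\Psi=\prod_{i=0}^{N-1}\langle u_{\mathbf q_{i+1}}|u_{\mathbf q_i}\rangle\int_0^\infty\prod_{i=0}^Ndt_i\,e^{i\varepsilon_{\mathbf q_i}t_i}\;\delta\Big(t-\sum_it_i\Big).$$

Its reciprocal partner $\tilde\Psi$ visits the momenta $\mathbf Q-\mathbf q_i$ in reverse order and spends a time $t_i'$ in each. For $N\ge2$ the crossed contribution is [7]

$$n_C^{(N)}=e^{-t/\tau_s}\int\prod_{i=1}^{N-1}\frac{d^2q_i}{(2\pi)^2}\prod_{i=0}^{N-1}P(\mathbf q_{i+1}-\mathbf q_i)\;\Psi\tilde\Psi^* .$$

It is real, because exchanging the two paths preserves the measure. The real part of the self-energy is constant on the shell and cancels.

As $W\to0$, the intermediate energies lie within $O(1/\tau_s)$ of the shell. We can then evaluate $P$ and the spinors on the shell and use

$$\frac{d^2q_i}{(2\pi)^2}=\frac{q_0}v\,\frac{d\varepsilon_i}{2\pi}\,\frac{d\varphi_i}{2\pi},\qquad\varepsilon_{\mathbf q_i}-\varepsilon_{\mathbf Q-\mathbf q_i}=v\,\mathbf Q\cdot\hat{\mathbf n}_i .$$

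Warping adds $2\eta\cos3\varphi_i$ to the last expression. The integrand separates into three kinds of factors.

- *Collisions.* A deflection by $\chi$ on the direct path is a deflection by $-\chi$ on the partner. The spinor factor is $f(\chi)f(-\chi)^*=f(\chi)^2$. The $N$ collisions give $N$ operators $B$ and an overall factor $v/q_0$.
- *Intermediate flights.* The integral over $\varepsilon_i$ sets $t_i'=t_i$. It leaves $e^{-t_iM_0}$, with $M_0=\tau_s^{-1}-iv\mathbf Q\cdot\hat{\mathbf n}$.
- *End flights.* Both paths divide the same remaining time $T$ between $\mathbf q_0$ and $\mathbf q$. With $\delta=\varepsilon_{\mathbf q}-\varepsilon_{\mathbf q_0}$, this gives $e^{-T/\tau_s}\big|\int_0^Te^{i\delta t'}dt'\big|^2=g(T)$.

The sum over $N$ of the time-ordered products $Be^{-t_{N-1}M_0}B\cdots e^{-t_1M_0}B$ is the Dyson series of $Be^{-(t-T)(M_0-B)}B$. It converges because $B$ is bounded and $(b_n)$ is square summable. This proves Eq. (3). For the ladder series $\tilde\Psi=\Psi$, so $f^2$ becomes $|f|^2$ and the flight phases cancel.

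## Appendix B: Phase of the multiple-scattering kernel

We use Maló's theorem [16]. If the real polynomial $\sum A_nz^n$ has only real zeros, and $\sum B_nz^n$ has only negative zeros, then $\sum A_nB_nz^n$ has only real zeros or vanishes identically. Applying it to a real pencil of polynomials, as we do below, is a standard device in the theory of interlacing zeros [17].

Let $R_n=(1-p)w_n+pw_{n-1}$. Then $b_n=(1-p)R_n+pR_{n-1}$ and, at fixed $w_n$, $\partial_pb_n=2(R_{n-1}-R_n)$. For real $(x,y)\ne(0,0)$ define

$$F_{x,y}(z)=\sum_nb_n^{\,l-1}\,(xR_n+yR_{n-1})\,z^n .$$

*Step 1: $F_{x,y}$ has no nonreal zero.* Up to a positive constant, $\sum w_nz^n=e^{\kappa(z+1/z)/2}$. Replace this function by

$$w^{(d)}(z)=\Big(1+\frac{\kappa z}{2d}\Big)^d\Big(1+\frac\kappa{2dz}\Big)^d .$$

After multiplication by $z^d$, the generating function of $b_n$ becomes the polynomial $z^dw^{(d)}(z)(1-p+pz)^2$, whose zeros are negative. The generating function of $xR_n+yR_{n-1}$ becomes $z^dw^{(d)}(z)(1-p+pz)(x+yz)$, whose zeros are real. Applying Maló's theorem $l-1$ times shows that the approximant $F^{(d)}_{x,y}$ has only real zeros.

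The coefficients of $w^{(d)}$ converge to those of the exponential and are dominated by them, since $\binom dkd^{-k}\le1/k!$. Hence $F^{(d)}_{x,y}\to F_{x,y}$ locally uniformly for $z\neq0$. The limit is not identically zero, because all $b_n$ are positive. Hurwitz's theorem then excludes nonreal zeros.

*Step 2: the phase is monotonic in $p$.* At $z=e^{i\chi}$,

$$K_l=F_{1-p,\,p},\qquad\partial_pK_l=F_{-2l,\,2l}.$$

By Step 1, $K_l\ne0$ for $0<\chi<\pi$. Also $K_l(0)>0$. There is therefore a continuous branch $\Theta(\chi,p)=\arg K_l$ on $[0,\pi)\times[0,\frac12]$ with $\Theta(0,p)=0$.

Suppose that $\partial_p\Theta={\rm Im}(\partial_pK_l/K_l)$ vanished at some $0<\chi<\pi$. Then $\partial_pK_l-\mu K_l=0$ there, for some real $\mu$. The vectors $(-2l,2l)$ and $(1-p,p)$ are linearly independent, so this would contradict Step 1. Thus $\Theta$ is strictly monotonic in $p$.

*Step 3: the end points.* At $p=0$, $K_l$ is a convolution power of $w>0$, so $\Theta=0$. At $p=\frac12$ we have $f^2=e^{i\chi}\cos^2(\chi/2)$. Then $K_l$ is $e^{i\chi}$ times a positive function, so $\Theta=\chi$. Together with Step 2, this proves Eq. (7).

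## Appendix C: Late-time asymptotics

*Ordering of the rates.* The $w_n$ decrease strictly with $|n|$. By Eq. (2), $b_n$ increases for $n\le0$ and decreases for $n\ge2$. Moreover $b_0-b_2=(1-2p)(w_0-w_2)\ge0$. Equality holds only at $p=\frac12$, where $\gamma_1=0<\gamma_0$. Only $n=0$ or $n=1$ can therefore give the smallest rate. Setting $\gamma_0=\gamma_1$ yields Eq. (8).

*One slow mode.* The matrix $M$ differs from ${\rm diag}(\gamma_n)$ by an operator of norm $vQ$, so analytic perturbation theory applies [18]. For $m\ne m^*$ and $\mathbf Q$ in a small fixed disk,

$$e^{-tM}=e^{-\lambda t}\,[\Pi+O(e^{-\epsilon t})],\qquad\epsilon>0,$$

where the eigenvalue $\lambda$ and its projector $\Pi$ are analytic in $\mathbf Q$. By rotation invariance, $\lambda$ depends only on $Q^2$. Equation (4) gives $\lambda=\gamma_j+DQ^2+O(Q^4)$. To first order, the nonzero elements of $\Pi$ are

$$\Pi_{jj}=1,\qquad\Pi_{j\pm1,j}=\tfrac i2vQa_\pm e^{\mp i\beta},\qquad\Pi_{j,j\pm1}=\tfrac i2vQa_\pm e^{\pm i\beta}.$$

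It follows that

$$\langle B\Pi B\rangle_{\rm bs}=(-1)^jb_j\big[b_j+vQ_y(b_{j+1}a_+-b_{j-1}a_-)\big]+O(Q^2).$$

Since $b_{j\pm1}a_\pm=b_ja_\pm-1$, this equals $(-1)^jb_j^2(1+\xi Q_y)+O(Q^2)$.

The end flights contribute

$$\int_0^\infty g(T)\,e^{\lambda T}dT=\frac2{(\tau_s^{-1}-\lambda)[(\tau_s^{-1}-\lambda)^2+\delta^2]}=\frac2{b_j^3}+O(Q^2).$$

The same calculation for the ladder gives $n_L\to(v/q_0)\,2\tau_s/(1+\delta^2\tau_s^2)$. The ratio is Eq. (9). Its logarithmic gradient vanishes at $Q_y=\xi/(2Dt)+O(t^{-2})$, which is Eq. (10).

*Two slow modes.* Near $m^*$ the pair $n=0,1$ is separated from the other modes by a gap. On the corresponding invariant subspace, $M$ reduces to

$$M_{\rm eff}=\bar\gamma+X+\frac{v^2Q^2}4\,{\rm diag}\Big(\frac1{b_0-b_{-1}},\frac1{b_1-b_2}\Big)+\dots,$$

$$X=\begin{pmatrix}-\Delta&-\frac i2vQe^{i\beta}\\-\frac i2vQe^{-i\beta}&\Delta\end{pmatrix}.$$

The omitted terms are $O(Q^4)$ on the diagonal and $O(Q^3)$ off it. Since $X^2=-\Omega^2$,

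$$e^{-tX}=\cos\Omega t-X\,\frac{\sin\Omega t}\Omega,\qquad\langle e^{-tX}\rangle_{\rm bs}=(2\Delta+vQ_y)\frac{\sin\Omega t}\Omega .$$

Now take $\Delta=O(t^{-1})$ and $Q=O(t^{-1/2})$, so that $e^{-tX}$ is bounded. Half the trace of $M_{\rm eff}$ is $\bar\gamma+D^*Q^2+O(t^{-2})$.

The traceless part of $M_{\rm eff}$ differs from $X$ by $O(Q^2)$. This changes $\Omega^2$ by $O(\Delta Q^2+Q^4)=O(Q^2/t)$. The resulting change of $e^{-tX}$ is $O(1/t)$ when $vQt$ is bounded, and $O(Q)$ when $vQt$ is large.

Finally, the projector, the outer factors $B$ and the end-flight integral differ from their values at $Q=\Delta=0$ by $O(t^{-1/2})$. They supply the prefactor $1/(b_0\tau_s)$, which completes Eq. (11).

## Appendix D: Smooth disorder

As $\kappa\to\infty$, the rate $w(\chi)$ concentrates at $|\chi|\sim\kappa^{-1/2}$. There ${\rm Im}(fe^{-in\chi/2})\simeq(p-n/2)\chi$, and $1/\tau_B\simeq\frac12\int w\chi^2\,d\chi/2\pi$. Equation (5) then gives Eq. (13).

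In the same limit $\tau_s/\tau_B\to0$ and $b_n\tau_s\to1$. High harmonics are damped at a rate of order $\min(n^2,\kappa)/\tau_B$ and do not contribute. The end flights and the outer factors $B$ therefore cancel in the contrast:

$$\mathcal C=\frac{\big\langle\exp\{-\tau[(-i\partial_\varphi-\Phi/\pi)^2-iv\tau_B\mathbf Q\cdot\hat{\mathbf n}]\}\big\rangle_{\rm bs}}{\big\langle\exp(\tau\partial_\varphi^2)\big\rangle_{\rm bs}}.\tag{D1}$$

At $\mathbf Q=0$, Poisson summation turns the numerator into

$$\sum_n(-1)^ne^{-\tau(n-\Phi/\pi)^2}=\sqrt{\pi/\tau}\;\vartheta_2(\Phi,h),\qquad h=e^{-\pi^2/\tau}.$$

Jacobi's product formula [19] reads

$$\vartheta_2(\Phi,h)=2h^{1/4}\cos\Phi\prod_{n\ge1}(1-h^{2n})\big[(1+h^{2n})^2-4h^{2n}\sin^2\Phi\big].$$

Dividing by the value at $\Phi=0$ gives Eq. (14).

For general $\mathbf Q$, the Feynman–Kac formula expresses Eq. (D1) as the average of

$$\exp\Big\{i\frac\Phi\pi[\varphi(1)-\varphi(0)]+ivt\int_0^1du\,\mathbf Q\cdot\hat{\mathbf n}\big(\varphi(u)\big)\Big\}$$

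over the paths $\varphi(u)=\pi+k\pi u+\sqrt{2\tau}\,Z(u)$. Here $Z$ is a standard Brownian bridge, and $k$ is an odd integer with weight proportional to $e^{-k^2\pi^2/4\tau}$.

The paths with $|k|\ge3$ have total probability $O(e^{-2\pi^2/\tau})$. For $k=\pm1$ we linearize the phase in $Z$. By Taylor's theorem, the mean error is at most $vQt\,\tau\int_0^1u(1-u)\,du=vQt\,\tau/6$.

The linearized phase is Gaussian, with mean $\mp(2vtQ_y/\pi-\Phi)$. For any smooth function $Y$, the variance of $\int_0^1Y'Z\,du$ is $\int_0^1Y^2du-(\int_0^1Y\,du)^2$. The phase therefore has variance

$$\frac{\tau v^2t^2}{\pi^2}\Big[Q_x^2+\Big(1-\frac8{\pi^2}\Big)Q_y^2\Big].$$

Averaging over $k=\pm1$ gives Eq. (15).

## Appendix E: Position of the dip with trigonal warping

Set $\Phi=\pi$ in Eq. (D1) and include the warping term. The shift $n\to n+1$ removes the flux and produces an overall minus sign. The contrast is even in $Q_y$, so we set $Q_y=0$. With $x=vQ_x\tau_B$ and $y=2\eta\tau_B$,

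$$\mathcal C=-\frac{G_U(\tau)}{G_0(\tau)},\qquad G_U=\big\langle e^{-\tau(-\partial_\varphi^2+U)}\big\rangle_{\rm bs},\qquad U=-i(x\cos\varphi+y\cos3\varphi).$$

The energy shell corresponds to $x=-y$.

Only even functions of $\varphi$ contribute, so this is a Neumann problem on $[0,\pi]$. The Laplace transform $\hat G_U(s)$ is its end-to-end Green function. It is proportional to $1/\psi_U'(\pi)$, where $\psi_U''=(s+U)\psi_U$ with $\psi_U(0)=1$ and $\psi_U'(0)=0$.

The Gel'fand–Yaglom formula [20] states that $\psi_U'(\pi)/\psi_0'(\pi)=\det(1+U\mathcal R)$, where $\mathcal R=(s-\partial_\varphi^2)^{-1}$. In the basis $\cos n\varphi$, $U$ changes the parity of $n$, so odd powers of $U\mathcal R$ are traceless. Hence

$$\hat G_U=\hat G_0\Big[1+\frac12\sum_{n,n'\ge0}\frac{U_{nn'}^2}{(s+n^2)(s+n'^2)}+O(U^4)\Big].$$

In the normalized basis, $\cos\varphi$ connects only neighboring indices. Its element is $1/\sqrt2$ for the pair $(0,1)$ and $1/2$ for the other pairs. The only neighboring pair connected by $\cos3\varphi$ is $(1,2)$, with element $1/2$. Returning to the time domain, with $*$ denoting convolution,

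$$\mathcal C=-1+\frac{G_0*(x^2h_{11}+2xy\,h_{13}+y^2h_{33})}{2G_0}+O(U^4),$$

$$h_{13}=\frac{e^{-\tau}-e^{-4\tau}}6,\qquad h_{11}=1-e^{-\tau}+\sum_{n\ge1}\frac{e^{-n^2\tau}-e^{-(n+1)^2\tau}}{2(2n+1)}.$$

The function $h_{33}$ does not affect the position of the minimum, which lies at $x=-ry+O(y^3)$ with

$$r=\frac{G_0*h_{13}}{G_0*h_{11}}.$$

The functions $G_0$, $h_{13}$ and $h_{11}$ are positive, so $r>0$. For the upper bound, keep only the terms $n=1,2$ of the sum and write $\rho=e^{-\tau}$:

$$h_{11}-4h_{13}>1-\tfrac32\rho+\tfrac35\rho^4-\tfrac1{10}\rho^9 .$$

The polynomial vanishes at $\rho=1$. Its derivative is $-\frac{12}5\big(\frac58+\frac38\rho^8-\rho^3\big)$, which is nonpositive by the weighted arithmetic–geometric mean inequality. The polynomial is therefore nonnegative on $[0,1]$, and $r<1/4$ at all times.

As $\tau\to\infty$, both $G_0$ and $h_{11}$ tend to $1$, while $\int_0^\infty h_{13}\,d\tau=1/8$. Thus $r\simeq1/(8\tau)$, which completes Eq. (17).
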